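\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{atheorem}{Theorem \ref{thmExample}}
\newtheorem*{btheorem}{Theorem \ref{thmSteps}}
\newtheorem*{aproposition}{Proposition \ref{propBound}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ap{\mathcal{A}_p}
\newcommand\Sp{\mathcal{S}_p}
\newcommand\Op{\mathcal{O}_p}
\newcommand\M{\mathcal{M}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sym{\mathbb{S}}
\newcommand\Alt{\mathbb{A}}
\newcommand\ii{\mathfrak{i}}
\newcommand\sss{\mathfrak{s}}
\newcommand\Id{\mathrm{Id}}
\newcommand\gen[1]{\langle#1\rangle}

\begin{document}

\title[The contractibility of the posets of $p$-subgroups]{Short proofs on the contractibility of the posets of $p$-subgroups of a finite group}
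\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minian and Piterman answered a question of Stong by finding, with a computer, a group $G$ of order $576$ for which the finite space $\mathcal{S}_2(G)$ is contractible and $\mathcal{A}_2(G)$ is not. They also characterized the contractibility of $\Ap(G)$ in $n$ steps. We deduce both results from one elementary fixed point lemma, with no computer and no theory of cores. The argument yields counterexamples for every prime. A short count shows that $576$ is the least possible order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime dividing its order. The topological study of the poset $\Sp(G)$ of non-trivial $p$-subgroups of $G$ goes back to K. Brown \cite{Bro75}. D. Quillen \cite{Qui78} brought in the subposet $\Ap(G)$ of elementary abelian ones. He showed that the two order complexes have the same homotopy type, and that they are contractible when the largest normal $p$-subgroup $\Op(G)$ is non-trivial.

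A finite poset is also a topological space in its own right, and contractibility of this space is a stronger property than contractibility of the order complex. In this setting R.E. Stong \cite{Sto84} proved that $\Sp(G)$ is contractible exactly when $\Op(G)\neq 1$, and that this condition is necessary for $\Ap(G)$ to be contractible. He asked whether it is also sufficient.

E.G. Minian and K.I. Piterman \cite{MP18} showed that it is not. They searched the groups of order at most $576$ with GAP and found one, of order $576$, with $\mathcal{O}_2(G)\neq 1$ and such that the computed core of $\mathcal{A}_2(G)$ has $100$ points \cite[Example 3.7]{MP18}. We know of no other proof in the literature. Our first purpose is to prove their result by hand, for the same group. The only calculation needed is the centralizer of one involution.

\begin{atheorem}
Let $G=(\Sym_4\wr\ZZ_2)\cap\Alt_8$, a group of order $576$. Then $\mathcal{S}_2(G)$ is contractible and $\mathcal{A}_2(G)$ is not.
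\end{atheorem}

The same proof answers Stong's question for each prime (Example \ref{exAllPrimes}). The search in \cite{MP18} also showed that there is no smaller counterexample. We replace that search by the following inequality, whose right-hand side is $576$ for $p=2$.

\begin{aproposition}
If $\Sp(G)$ is contractible and $\Ap(G)$ is not, then $|G|\geq p^6(p+1)^2$.
\end{aproposition}

Our second purpose is to give a direct proof of the criterion of Minian and Piterman for contractibility in $n$ steps \cite[Theorem 4.11]{MP18}. It involves a canonical sequence of subposets $\Ap(G)=X_0\supseteq X_1\supseteq\cdots$, recalled in Section \ref{secSteps}. The set $\M_k$ consists of the minimal elements of $X_k$ if $k$ is even, and of the maximal ones if $k$ is odd.

\begin{btheorem}
For $n\geq 0$ the following are equivalent:
\begin{enumerate}
\item $\Ap(G)$ is contractible in $n$ steps,
\item $X_n$ is a point,
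\item $n=0$ and $\Ap(G)$ is a point, or $n$ is odd and the members of $\M_{n-1}$ generate an abelian group, or $n\geq 2$ is even and the members of $\M_{n-1}$ have non-trivial intersection.
\end{enumerate}
\end{btheorem}

The original proof first relates the length of a homotopy to the number of changes between up and down beat points in a reduction to the core. It then puts homotopies in a normal form and runs an induction over atomic and coatomic posets \cite[Theorem 4.3, Proposition 4.7 and Theorem 4.9]{MP18}. We keep from that induction the idea of composing a homotopy with a retraction, but we need neither beat points nor the normal form.

Both theorems come from Lemma \ref{lemFix}. No result of \cite{MP18} is used in the proofs, and references to that paper follow the numbering of its arXiv version. Throughout, groups and posets are finite and $p$ divides $|G|$.

\section{Preliminaries on finite spaces and a fixed point lemma}

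We give a poset $X$ the topology whose open sets are the down-sets. The continuous maps are then the order-preserving ones, and we call them simply \emph{maps}. They are ordered pointwise. A \emph{fence} of length $n$ is a sequence of maps $f_0,\ldots,f_n$ in which consecutive terms are comparable. Two maps are homotopic if and only if a fence joins them (see \cite{Sto66} or \cite[Chapter 1]{Bar11}). As in \cite{MP18}, $X$ is \emph{contractible in $n$ steps} if a fence of length $n$ joins $\Id_X$ to a constant map. Apart from elementary group theory, the only other result that we quote is the following.

\begin{proposition}[Stong \cite{Sto84}]\label{propStong}
The finite space $\Sp(G)$ is contractible if and only if $\Op(G)\neq 1$.
\end{proposition}

The counterexamples need only the easy direction, given by Quillen's fence $P\leq P\,\Op(G)\geq\Op(G)$.

The next lemma is a local variant of Stong's argument for the rigidity of minimal finite spaces \cite{Sto66}. For $f=\Id_X$, compare \cite[Lemma 4.4 and Remark 4.8]{MP18}.

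\begin{lemma}\label{lemFix}
Let $f,g:X\to X$ be comparable maps. Suppose that $x\in X$ is both the infimum of a set $S$ of maximal elements and the supremum of a set $T$ of minimal elements. If $f$ fixes $x$ and every element of $S\cup T$, then $g(x)=x$.
\end{lemma}

\begin{proof}
Suppose that $g\geq f$. For $s\in S$ we have $g(s)\geq s$, so $g(s)=s$ by maximality, and therefore $g(x)\leq s$. Hence $g(x)\leq x=f(x)\leq g(x)$. The case $g\leq f$ is dual, with $T$ in place of $S$.
\end{proof}

The elements of $\Ap(G)$ are called \emph{$p$-tori}. For a $p$-torus $A$, let $r(A)$ be the intersection of the maximal $p$-tori that contain it. Then $r:\Ap(G)\to\Ap(G)$ is a map and $r\geq\Id$. We write $\Omega_1(H)$ for the subgroup generated by the elements of order $p$ of a group $H$.

\begin{remark}\label{remR}
Let $t,z\in G$ have order $p$. Then $z\in r(\gen{t})$ if and only if $z$ centralizes $\Omega_1(C_G(t))$. Indeed, $z$ lies in a given maximal $p$-torus exactly when it centralizes it, and the maximal $p$-tori containing $t$ generate $\Omega_1(C_G(t))$.
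\end{remark}

\section{The answer to Stong's question and the order of a counterexample}

We begin with an obstruction to contractibility. It rests on the fact that a group is generated by the complement of any proper subgroup.

\begin{proposition}\label{propObstruction}
Let $N\leq G$, and suppose that at least two subgroups of order $p$ of $G$ are not contained in $N$. If $r(\gen{t})=\gen{t}$ for every $t\in G-N$ of order $p$, then $\Ap(G)$ is not contractible.
\end{proposition}

\begin{proof}
The set $Y=\{A\in\Ap(G): r(A)=A,\ A\not\leq N\}$ has at least two elements. Each $A\in Y$ is the infimum of the maximal $p$-tori containing it, and the supremum of the minimal $p$-tori $\gen{t}$ with $t\in A-N$. All of these belong to $Y$. By Lemma \ref{lemFix}, if a map fixes $Y$ pointwise, then so does every map comparable with it. Thus every term of a fence starting at the identity fixes $Y$ pointwise, and none is constant.
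\end{proof}

Write $\Sym_4\wr\ZZ_2=(\Sym_4\times\Sym_4)\rtimes\gen{\tau}\leq\Sym_8$, where $\tau=(1\,5)(2\,6)(3\,7)(4\,8)$ interchanges the two factors.

\begin{theorem}\label{thmExample}
Let $G=(\Sym_4\wr\ZZ_2)\cap\Alt_8$, a group of order $576$. Then $\mathcal{S}_2(G)$ is contractible and $\mathcal{A}_2(G)$ is not.
\end{theorem}

\begin{proof}
The group $G$ consists of the elements $(a,b)\tau^i$ with $a$ and $b$ of the same sign. If $V$ is the normal four-group of $\Sym_4$, then $V\times V$ is normal in $G$, so $\mathcal{S}_2(G)$ is contractible.

Let $N=G\cap(\Sym_4\times\Sym_4)$. Since $((a,b)\tau)^2=(ab,ba)$, the involutions of $G-N$ are the $24$ elements
\[(a,a^{-1})\tau=(a,1)\,\tau\,(a,1)^{-1},\qquad a\in\Sym_4.\]
Conjugation by $(a,1)$ is an automorphism of $G$, so by Proposition \ref{propObstruction} it is enough to check that $r(\gen{\tau})=\gen{\tau}$. This follows from Remark \ref{remR}, because
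\[C_G(\tau)=\{(a,a):a\in\Sym_4\}\times\gen{\tau}\cong\Sym_4\times\ZZ_2\]
is generated by involutions and has center $\gen{\tau}$.
\end{proof}

\begin{remark}
This is the group of \cite[Example 3.7]{MP18}, up to relabeling the eight letters. The generators given there, $(1\,2\,8\,3)(4\,7)$ and $(1\,6\,3\,7\,8\,5)(2\,4)$, are even and preserve the partition $\{1,2,3,8\}$, $\{4,5,6,7\}$, and both groups have order $576$. We do not recompute the core or the other data listed in that example.
\end{remark}

\begin{example}\label{exAllPrimes}
Let $p$ be any prime. The affine group $L=\mathbb{F}_p^2\rtimes \mathrm{SL}_2(p)$ has trivial center and is generated by elements of order $p$, namely translations and transvections. Let $G=L\wr\ZZ_p=N\rtimes\gen{\tau}$, where $N=L^p$ and $\tau(b_1,\ldots,b_p)\tau^{-1}=(b_p,b_1,\ldots,b_{p-1})$. Then $\Op(G)\neq 1$, so $\Sp(G)$ is contractible.

A subgroup of order $p$ not contained in $N$ has a generator $(a_1,\ldots,a_p)\tau$ with $a_p\cdots a_1=1$. This generator equals $b\tau b^{-1}$, where $b_i=a_i\cdots a_1$. Moreover, $C_G(\tau)\cong L\times\ZZ_p$ is generated by elements of order $p$ and has center $\gen{\tau}$, so $r(\gen{\tau})=\gen{\tau}$. As $\gen{\tau}$ is not normal, Proposition \ref{propObstruction} shows that $\Ap(G)$ is not contractible.

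For $p=2$ we obtain $\Sym_4\wr\ZZ_2$ itself. This is a second counterexample inside $\Sym_8$, and hence an exception to the uniqueness asserted in \cite[Example 3.7(7)]{MP18}.
\end{example}

It remains to see that no counterexample has order less than $576$. The fence in the next proof adapts one from the proof of \cite[Proposition 3.2]{MP18}, where $r(A)$ is intersected with $\Op(G)$.

\begin{proposition}\label{propBound}
If $\Sp(G)$ is contractible and $\Ap(G)$ is not, then $|G|\geq p^6(p+1)^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{propStong}, $Q=\Op(G)$ is non-trivial. The $p$-torus $B=\Omega_1(Z(Q))$ is central in $H=QC_G(Q)$. If $r(A)\cap H\neq 1$ for every $p$-torus $A$, then the fence
\[A\leq r(A)\geq r(A)\cap H\leq (r(A)\cap H)B\geq B\]
contracts $\Ap(G)$. Since $r$ preserves the order, there is therefore an element $t$ of order $p$ with $r(\gen{t})\cap H=1$. Let $K=\Omega_1(C_G(t))$. Then $t\notin H$, and $C_Q(K)=1$ by Remark \ref{remR}. We bound the conjugacy class and the centralizer of $t$ using the following observation.
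\begin{itemize}
\item[$(*)$] If a group generated by elements of order $p$ acts non-trivially on a set and has a fixed point, then the set has more than $p$ elements.
\end{itemize}

Since $t\notin C_G(Q)$, there is $q\in Q$ with $1\neq t^{-1}t^q\in Q$. The group $K$ does not centralize this element, so it acts non-trivially on the set $t^Q$ of $Q$-conjugates of $t$, fixing $t$. As $|t^Q|$ is a power of $p$, $(*)$ gives $|t^Q|\geq p^2$. Next, the image $\bar t$ of $t$ in $G/Q$ has order $p$. It does not commute with all its conjugates, since they would then generate a non-trivial normal $p$-subgroup of $G/Q$. By $(*)$ applied to $\gen{\bar t}$, it has at least $p+1$ conjugates. Each of them is the image of at least $|t^Q|$ conjugates of $t$. Hence
\[|G:C_G(t)|\geq p^2(p+1).\]

Since $\gen{t}$ and $Q\neq 1$ are $p$-groups, $C_Q(t)\neq 1$. Thus $E=\Omega_1(Z(C_Q(t)))$ is a normal $p$-torus of $K$, and $C_E(K)=1$. It follows that $K/C_K(E)$ is not a $p$-group and, by $(*)$, that $|E|\geq p^2$. Being generated by elements of order $p$, the group $K/C_K(E)$ has more than one Sylow $p$-subgroup. It has then at least $p+1$ of them, so its order is at least $p(p+1)$. Finally, $t\notin Q$, so $C_K(E)$ contains $E\times\gen{t}$, of order at least $p^3$. Hence
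\[|C_G(t)|\geq|K|\geq p^4(p+1).\]
Multiplying the two bounds gives the result.
\end{proof}

\section{The contractibility of $\Ap(G)$ in $n$ steps}\label{secSteps}

We first define the subposets in the statement. They come from two constructions of J. Barmak \cite[Chapter 9]{Bar11}, whose basic properties we verify along the way.

A poset $X$ is a \emph{reduced lattice} if every non-empty subset with a lower bound has an infimum, and every non-empty subset with an upper bound has a supremum. In that case, let $\ii(X)$ be the set of infima of non-empty sets of maximal elements, and $\sss(X)$ the set of suprema of non-empty sets of minimal elements. Sending $x$ to the infimum of the maximal elements above it defines a retraction $X\to\ii(X)$ which is $\geq\Id_X$. Dually, there is a retraction $X\to\sss(X)$ which is $\leq\Id_X$.

A retract of a reduced lattice is a reduced lattice: its infima and suprema are the images of those of $X$ under the retraction. The poset $\ii(X)$ has the same maximal elements as $X$, and their infima in $X$ are also their infima in $\ii(X)$. Hence $\ii\ii(X)=\ii(X)$, and dually $\sss\sss(X)=\sss(X)$.

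The poset $X_0=\Ap(G)$ is a reduced lattice, with infima given by intersection and suprema by generation. For $k$ even, let $X_{k+1}=\ii(X_k)$ and let $\M_k$ be the set of minimal elements of $X_k$. For $k$ odd, let $X_{k+1}=\sss(X_k)$ and let $\M_k$ be the set of maximal elements of $X_k$. A $p$-torus is generated by its subgroups of order $p$, so $X_0=\sss(X_0)$. Thus $X_k=\sss(X_k)$ for all even $k$, and $X_k=\ii(X_k)$ for all odd $k$. In both cases
\begin{equation}\label{eqNext}
X_{k+1}=\ii(X_k)\cap\sss(X_k).
\end{equation}

\begin{theorem}\label{thmSteps}
For $n\geq 0$ the following are equivalent:
\begin{enumerate}
\item $\Ap(G)$ is contractible in $n$ steps,
\item $X_n$ is a point,
\item $n=0$ and $\Ap(G)$ is a point, or $n$ is odd and the members of $\M_{n-1}$ generate an abelian group, or $n\geq 2$ is even and the members of $\M_{n-1}$ have non-trivial intersection.
\end{enumerate}
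\end{theorem}

\begin{proof}
Let $\rho_k:X_0\to X_k$ be the composite of the first $k$ retractions.

(2) $\Rightarrow$ (1). The fence $\Id=\rho_0\leq\rho_1\geq\rho_2\leq\cdots$ of self-maps of $X_0$ reaches the constant map $\rho_n$ in $n$ steps.

(1) $\Rightarrow$ (2). Let $\Id=f_0,\ldots,f_n$ be a fence with $f_n$ constant. We claim that $\rho_kf_k$ fixes $X_k$ pointwise. This is clear for $k=0$. If it holds for some $k<n$, then $\rho_kf_{k+1}$ restricts to a self-map of $X_k$ comparable with the identity. By \eqref{eqNext} and Lemma \ref{lemFix} it fixes $X_{k+1}$ pointwise, and hence so does $\rho_{k+1}f_{k+1}$. Thus the constant map $\rho_nf_n$ fixes $X_n$ pointwise, and $X_n$ is a point.

(2) $\Leftrightarrow$ (3). For $n=0$ there is nothing to prove. For $n$ odd, (3) says that $\M_{n-1}$ has an upper bound in $X_0$ or, equivalently, in its retract $X_{n-1}$. Every element of $X_{n-1}$ is the supremum in $X_{n-1}$ of a subset of $\M_{n-1}$, so such a bound is the same thing as a maximum of $X_{n-1}$. A maximum exists exactly when $X_n=\ii(X_{n-1})$ is a point. For $n\geq 2$ even, (3) says that $\M_{n-1}$ has a lower bound in $X_0$, and the argument is dual.
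\end{proof}

\begin{remark}
The descriptions for $n\leq 3$ in \cite[Proposition 4.5]{MP18} can be read off from the theorem. The set $\M_0$ consists of the subgroups of order $p$, so one step suffices exactly when $\Omega_1(G)$ is abelian. The set $\M_1$ consists of the maximal $p$-tori, so two steps suffice exactly when some element of order $p$ lies in all of them, that is, centralizes $\Omega_1(G)$. Finally, $X_1$ consists of the non-trivial intersections of maximal $p$-tori and $\M_2$ is its set of minimal elements. If three steps suffice, $\M_2$ generates a $p$-torus $B$ which meets every member of $X_1$ non-trivially. Conversely, as in \cite{MP18}, any $p$-torus $B$ with this property gives the fence $A\leq r(A)\geq r(A)\cap B\leq B$.
\end{remark}

\end{document}
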